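# Holomorphic isometries of the disk into $\Delta\times\mathbb B^n$ by Schur's algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the Chan–Yuan classification of holomorphic isometries from the Poincaré disk $\Delta$ into $\Delta\times\mathbb B^n$. These isometries correspond to solutions of $\varphi(w)=wB(\varphi(w))$, where $B$ is a Blaschke product of degree at most $n$. One direction is Rouché's theorem. The other is Schur's algorithm, in which each step removes one coordinate of the ball. We also give short proofs of Chan and Yuan's theorems on incongruent families and on irrational isometries that extend across the circle.

## 1. Introduction

Give the unit ball $\mathbb B^n\subset\mathbb C^n$ the Kähler form $-i\partial\bar\partial\log(1-|z|^2)$. Write $\Delta=\mathbb B^1$, and let $\mathbb B^0$ be a point. Products carry the product metric. An *isometry* is a holomorphic map that pulls back the target metric to the source metric. Two isometries are *congruent* if they differ by automorphisms of the source and the target.

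The main theorem of Chan and Yuan [CY, Theorems 8 and 12, with Lemma 5 and Proposition 11] is the following. We use the numbering of the arXiv version.

**Theorem A (Chan–Yuan).** *Let $f=(\varphi,g):\Delta\to\Delta\times\mathbb B^n$ be an isometry with $\varphi$ nonconstant.*

1. *There is a unique rational function $R$ with $R\circ\varphi=\mathrm{id}$. Its degree is $d+1$ with $0\le d\le n$, and every such $d$ occurs. If $f(0)=0$, then*
$$R(z)=\lambda z\prod_{j=1}^d\frac{\bar a_jz-1}{z-a_j},\qquad |\lambda|=1,\quad 0<|a_j|<1 .$$
2. *The map $f$ is congruent to $(F,0)$ for an isometry $F:\Delta\to\Delta\times\mathbb B^d$. This $F$ is not congruent to $(\tilde F,0)$ for any isometry $\tilde F:\Delta\to\Delta\times\mathbb B^{d'}$ with $d'<d$.*
3. *Suppose $f(0)=0$ and $n\ge1$. There exist $\zeta\in\overline\Delta\setminus\{0\}$ and an isometry $\tilde f:\Delta\to\Delta\times\mathbb B^{n-1}$, with $\tilde f(0)=0$ and nonconstant first component, whose rational function $\tilde R$ satisfies*
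$$R(z)=\tilde R(z)\,\frac{\bar\zeta z-1}{z-\zeta}.$$
*Every such pair $(\tilde f,\zeta)$ occurs, and it determines $f$ up to congruence.*

### Previous work

Mok [M] found the first isometries $\Delta\to\Delta^2$ that are not totally geodesic, and Ng [N] classified the case $n=1$.

The only proof of Theorem A that I know is the original one, which is also outlined in [CXY]. It uses Calabi's rigidity theorem [Ca] to attach a matrix in $U(n+1)$ to $f$. It then triangularizes a block of this matrix, solves for $R$ by Cramer's rule, and finds the zeros of $R$ by a reflection argument. Further matrix constructions realize each degree and pass from $n$ to $n-1$. Isometries are first obtained as germs, and are made global by the extension theorem of Calabi and Mok [Ca, M].

There is a related theorem of Chu [Ch] on de Branges–Rovnyak spaces. For nonconstant holomorphic $\varphi:\Delta\to\Delta$ with $\varphi(0)=0$, it says that $\mathcal H(\varphi)$ is a complete Pick space exactly when $\varphi=wS(\varphi)$ for a holomorphic $S:\Delta\to\overline\Delta$. This can be read as the analogue of Theorem A for the infinite-dimensional ball. It does not give rationality or the relation between degree and dimension, and we do not use it.

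### What is new

Section 2 proves an explicit form of the classification (Theorem 1) and deduces all of Theorem A from it. The proof needs no extension theorem, no matrix normal forms and no determinants. It uses only basic one-variable function theory and the fact that a Gram matrix determines a family of vectors up to a unitary map.

The recursion is Schur's [S], and the functions $e_j$ below are the classical Takenaka–Malmquist functions. The new step is to run Schur's recursion on the isometry equation itself, dividing by the unknown function $\varphi$ in place of the variable.

Sections 3 and 4 are not needed for Theorem A. They reprove the other results announced in the introduction of [CY], in slightly stronger form.

## 2. The classification

### Preliminaries

A holomorphic map $f=(\varphi,g):\Delta\to\Delta\times\mathbb B^n$ is an isometry exactly when
$$\log\frac{(1-|\varphi|^2)(1-|g|^2)}{1-|w|^2}$$
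is harmonic. If $f(0)=0$, the Taylor series of this function contains only monomials $w^j\bar w^k$ with $j,k\ge1$. In that case $f$ is therefore an isometry if and only if
$$(1-|\varphi(w)|^2)(1-|g(w)|^2)=1-|w|^2. \tag{1}$$
Identities of this kind can be *polarized*: comparing Taylor coefficients shows that they remain true when the conjugated factors are evaluated at a second point $u$.

For $a\in\Delta$ put
$$m_a(z)=\frac{a-z}{1-\bar az},\qquad k_a(z)=\frac{\sqrt{1-|a|^2}}{1-\bar az}.$$
Then $m_a\circ m_a=\mathrm{id}$ and
$$1-|m_a(z)|^2=(1-|z|^2)\,|k_a(z)|^2. \tag{2}$$

A *Blaschke product of degree $d\ge0$* is a function $B=c\,m_{a_1}\cdots m_{a_d}$ with $|c|=1$. Equivalently, it is a rational function of degree $d$ with no poles in $\overline\Delta$ and modulus one on $\partial\Delta$. Hence $m_a\circ B$ is again a Blaschke product of degree $d$. Put
$$E_B=(e_1,\dots,e_d),\qquad e_j=k_{a_j}\,m_{a_1}\cdots m_{a_{j-1}}.$$
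By (2) and telescoping,
$$1-|B(z)|^2=(1-|z|^2)\,|E_B(z)|^2. \tag{3}$$

### All isometries

**Theorem 1.**

(a) *Let $B$ be a Blaschke product of degree $d$. For each $w\in\Delta$, the equation $z=wB(z)$ has exactly one solution $z=\varphi_B(w)$ in $\Delta$. The map*
$$f_B(w)=\bigl(\varphi_B(w),\; w\,E_B(\varphi_B(w))\bigr)$$
*is an isometry $\Delta\to\Delta\times\mathbb B^d$ with $f_B(0)=0$.*

(b) *Up to a unitary map of $\mathbb C^n$, every isometry $f:\Delta\to\Delta\times\mathbb B^n$ with $f(0)=0$ equals $(f_B,0)$ for a Blaschke product $B$ of degree at most $n$.*

**Proof of (a).** On $|z|=1$ we have $|wB(z)|<|z|$. By Rouché's theorem, $z-wB(z)$ has exactly one zero $\varphi(w)$ in $\Delta$, and this zero is simple. So $\varphi$ is holomorphic by the implicit function theorem, and $\varphi(0)=0$. For $g=wE_B(\varphi)$, identity (3) gives
$$(1-|\varphi|^2)\,|g|^2=|w|^2\bigl(1-|B(\varphi)|^2\bigr)=|w|^2-|\varphi|^2 .$$
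This is (1), and (1) forces $|g|<1$. ∎

Part (b) rests on one lemma.

**Lemma 2.** *Let $\varphi:\Delta\to\Delta$ be holomorphic and nonconstant, with $\varphi(0)=0$. Suppose that $b:\Delta\to\mathbb C$ and $h:\Delta\to\mathbb C^n$ are holomorphic and*
$$1-|b|^2=(1-|\varphi|^2)\,|h|^2. \tag{4}$$
*Then $b=B\circ\varphi$ for a Blaschke product $B$ of degree at most $n$.*

**Proof.** We use induction on $n$. By (4), $|b|\le1$. If $|b(0)|=1$, which is forced when $n=0$, then $b$ is a unimodular constant and we are done.

Otherwise let $a=b(0)\in\Delta$, and replace $(b,h)$ by $(m_a\circ b,\ (k_a\circ b)\,h)$. This preserves (4), by (2), and does not affect the conclusion. So we may assume $b(0)=0$. Then $|h(0)|=1$, and after a unitary change of coordinates $h(0)=(1,0,\dots,0)$.

Polarizing (4) gives
$$1-b(w)\overline{b(u)}=\bigl(1-\varphi(w)\overline{\varphi(u)}\bigr)\langle h(w),h(u)\rangle .$$
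At $u=0$ this says that the first coordinate of $h$ is identically $1$. Write $h=(1,\hat h)$ with $\hat h:\Delta\to\mathbb C^{n-1}$. Then (4) becomes
$$|\varphi|^2-|b|^2=(1-|\varphi|^2)\,|\hat h|^2 .$$
Thus $b/\varphi$ and $\hat h/\varphi$ are bounded near each zero of $\varphi$, so they are holomorphic on $\Delta$. They satisfy (4) with $n-1$ in place of $n$. By induction, $b/\varphi=B_1\circ\varphi$ with $\deg B_1\le n-1$. Take $B(z)=zB_1(z)$. ∎

**Proof of Theorem 1(b).** Write $f=(\varphi,g)=(wb,wh)$. Then (1) is exactly (4). If $\varphi$ is nonconstant, Lemma 2 gives $\varphi=wB(\varphi)$ with $\deg B\le n$. If $\varphi\equiv0$, then $n\ge1$ and the same equation holds with $B(z)=z$. In both cases $\varphi=\varphi_B$.

Let $\tilde g=(wE_B(\varphi),0):\Delta\to\mathbb C^n$. Both $(\varphi,g)$ and $(\varphi,\tilde g)$ satisfy (1), so $|g|^2=|\tilde g|^2$. Polarizing gives $\langle g(w),g(u)\rangle=\langle\tilde g(w),\tilde g(u)\rangle$. Hence $\tilde g(w)\mapsto g(w)$ defines a linear isometry between the spans of these vectors, and this extends to a unitary map of $\mathbb C^n$. ∎

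### Proof of Theorem A

*Part 1.* Replacing $\varphi$ by $\psi\circ\varphi\circ\sigma$, with $\psi,\sigma\in\operatorname{Aut}\Delta$, replaces a rational left inverse $R$ by
$$\sigma^{-1}\circ R\circ\psi^{-1}, \tag{5}$$
which has the same degree. So we may assume $f(0)=0$, and then $f=(f_B,0)$ with $d=\deg B\le n$.

The equation $z=wB(z)$ shows that $\varphi_B\equiv0$ exactly when $B(0)=0$. Hence all the $a_j$ are nonzero, and
$$R(z)=z/B(z)$$
is a left inverse of $\varphi$ of the stated form and of degree $d+1$. It is unique because $\varphi(\Delta)$ is open. By Theorem 1(a), every $B$ with $B(0)\neq0$ and $\deg B\le n$ occurs.

*Part 2.* Take $F=f_B$, and suppose that $F$ is congruent to $(\tilde F,0)$ with $d'<d$. Automorphisms of $\Delta\times\mathbb B^d$ act factor by factor, except that they may swap the factors when $d=1$. In that case $d'=0$, and a swap would make $\varphi_B$ constant. So by (5), the rational function of $\tilde F$ has degree $d+1$. Part 1, applied to $\tilde F$, gives $d\le d'$, a contradiction.

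*Part 3.* For $|\zeta|=1$, the formula for $m_\zeta$ gives the constant $\zeta$. With $R=z/B$ and $\tilde R=z/\tilde B$, the required relation is
$$B=m_\zeta\tilde B .$$
Given $B$, let $\zeta$ be one of its zeros, or let $\zeta=1$ if $B$ is constant. Then $\tilde B=B/m_\zeta$ has degree at most $n-1$ and $\tilde B(0)\ne0$, so we take $\tilde f=(f_{\tilde B},0)$.

Conversely, any pair $(\tilde f,\zeta)$ gives a Blaschke product $B=m_\zeta\tilde B$ of degree at most $n$ with $B(0)\neq0$. By Theorem 1, the corresponding $f$ exists and is unique up to a unitary map of $\mathbb C^n$. ∎

**Remark.** The existence theorem [CY, Theorem 3] asks, for a given $U\in U(n+1)$, for an isometry with $U(\varphi,g)^T=(w,\varphi g)^T$. This also needs no extension theorem. Use the standard transfer function construction
$$U^{-1}=\begin{pmatrix}\alpha&\beta\\ \gamma&D\end{pmatrix},\qquad E(z)=(I-zD)^{-1}\gamma,\qquad B(z)=\alpha+z\beta E(z).$$
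The functions $E$ and $B$ are rational, and they are holomorphic on $\Delta$ because $\|D\|\le1$. They satisfy $U(B,E)^T=(1,zE)^T$. Taking norms gives $1-|B|^2=(1-|z|^2)|E|^2$, so $B$ is a Blaschke product. Then $\varphi=\varphi_B$ and $g=wE(\varphi)$ solve the required equation, and taking norms again gives (1).

## 3. An incongruent family in $\Delta\times\mathbb B^n$

Fix $n\ge2$ and put $\tau=\frac{n-1}{n+1}$. For $0<|\zeta|<1$, let $f_\zeta=f_B$ with $B(z)=m_\zeta(z)^n$, and let $R_\zeta=z/B$. This is the family of [CY, Proposition 17]. Its first component is not a rational function, since it has a left inverse of degree $n+1>1$.

**Proposition 3.**

(a) *The maps $f_\zeta$ and $f_{\zeta'}$ are congruent if and only if $|\zeta|=|\zeta'|$.*

(b) *If $|\zeta|<\tau$, then $f_\zeta$ extends holomorphically to a neighborhood of $\overline\Delta$.*

In [CY, Proposition 17], part (a) is proved for $n\ge3$, and for $n=2$ when $|\zeta|,|\zeta'|>1/3$. Part (b) for $n=2$ is [CY, Corollary 19].

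**Proof.** (a) For $|\lambda|=1$ we have $m_{\lambda\zeta}(\lambda z)=\lambda m_\zeta(z)$ and $k_{\lambda\zeta}(\lambda z)=k_\zeta(z)$. So $f_{\lambda\zeta}(w)$ and $f_\zeta(\lambda^{n-1}w)$ differ by a diagonal unitary map. It remains to recover $t\in(0,1)$ from the congruence class of $f_t$.

By (5), this class determines the set of critical points of $R_t$ in $\Delta$, multiple poles included, up to $\operatorname{Aut}\Delta$. In the coordinate $x=m_t(z)$, the function $R_t$ becomes $m_t(x)/x^n$. By logarithmic differentiation, its critical points in $\Delta$ are $x=0$ and the solutions in $\Delta$ of
$$x+\frac1x=c(t),\qquad c(t)=\frac{(n-1)+(n+1)t^2}{nt}=2+\frac{(n+1)(1-t)(\tau-t)}{nt}.$$

If $t<\tau$, then $c(t)>2$, and there are exactly two critical points in $\Delta$, namely $0$ and some $x_t\in(0,1)$. Their hyperbolic distance determines $x_t$. It therefore determines $t$, because $c$ is strictly decreasing on $(0,\tau)$.

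If $t\ge\tau$, then $0<c(t)\le2$, so the pole $z=t$ is the only critical point in $\Delta$. Suppose $R_s=\sigma\circ R_t\circ\psi$ with $s,t\ge\tau$ and $\sigma,\psi\in\operatorname{Aut}\Delta$. Then $\psi(s)=t$, so $\sigma(\infty)=\infty$, and hence $\sigma(0)=0$. The only zero of $R_t$ in $\Delta$ is $0$, so $\psi(0)=0$. Thus $\psi$ is a rotation and $s=t$.

(b) On the unit circle,
$$|E_B|^2=n|k_\zeta|^2\ge n\,\frac{1-|\zeta|}{1+|\zeta|}>1 .$$
So $|E_B|>1$ on some circle $|z|=\rho<1$. By (3), $M=\max_{|z|=\rho}|B|$ is less than $\rho$. Rouché's theorem on this circle defines $\varphi_B$, and hence $f_B$, holomorphically on $|w|<\rho/M$. ∎

## 4. Irreducible targets of rank at least two

Let $\Omega\subset\mathbb C^N$ be an irreducible bounded symmetric domain of rank at least two, in its Harish-Chandra realization. Normalize its Kähler–Einstein metric so that minimal disks are isometric to $\Delta$.

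**Theorem 4.** *There are pairwise incongruent isometries $F_t:\Delta\to\Omega$, $0<t<1$. Each $F_t$ is irrational, is not totally geodesic, and extends holomorphically to $|w|<1/t$.*

This contains both Theorem 21 and Theorem 23 of [CY], which are proved there case by case. The first gives one such map for each $\Omega$. The second gives an incongruent family for classical $\Omega$ not of type IV. Incongruent families were also known for type IV [CM, XY2] and in rank at least three [M]. These results on families leave out the 16-dimensional exceptional domain.

The maps below are restrictions to linear disks of a known isometry $\mathbb B^2\to D^{IV}_3$ [CM, UWZ, XY1], and [CY] uses the one with $t^2=7/8$ for type IV targets. Our observation is that this single family proves both theorems for every $\Omega$.

The Lie ball is
$$D^{IV}_m=\{z\in\mathbb C^m:\ |z|^2<2,\ \mathcal N(z)>0\},\qquad \mathcal N(z)=1-|z|^2+\Bigl|\tfrac12\sum z_j^2\Bigr|^2,$$
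with Kähler form $-i\partial\bar\partial\log\mathcal N$. We use two standard facts from the structure theory of bounded symmetric domains [L].

**(F1)** *Automorphisms of $\Omega$ are rational maps of $\mathbb C^N$.*

**(F2)** *There is an injective linear map $\iota:\mathbb C^3\to\mathbb C^N$ that restricts to an isometry $D^{IV}_3\to\Omega$.*

To see (F2), take orthogonal minimal tripotents $c_1,c_2$ in the Jordan triple of $\Omega$. The Peirce space $\mathbb Cc_1\oplus V_{12}\oplus\mathbb Cc_2$ cuts $\Omega$ in a totally geodesic irreducible domain of tube type and rank two. This slice is linearly isomorphic to $D^{IV}_m$ for some $m\ge3$. For types I, II, III, V and VI one has $m=4,6,3,8$ and $10$, and for type IV the slice is $\Omega$ itself. The disk $\Delta c_1$ is minimal in both domains, so the normalized metrics agree. Finally, $D^{IV}_3$ is a coordinate slice of $D^{IV}_m$.

**Proof of Theorem 4.** For $|w|<1/t$ put $s(w)=1-\sqrt{1-t^2w^2}$, using the principal root, and
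$$G_t(w)=\Bigl(\sqrt{\tfrac{1+t^2}{2}}\;w,\ \ i\sqrt{\tfrac{1-t^2}{2}}\;w,\ \ s(w)\Bigr),\qquad F_t=\iota\circ G_t .$$
Half the sum of the squares of the coordinates of $G_t$ is $\frac12(t^2w^2+s^2)=s$. Therefore
$$\mathcal N(G_t(w))=1-|w|^2-|s|^2+|s|^2=1-|w|^2 .$$
On $\Delta$ we also have $|s|=|tw|^2/|1+\sqrt{1-t^2w^2}|<1$, so $|G_t|^2<2$. Thus $G_t$ is an isometry $\Delta\to D^{IV}_3$, and $F_t$ is an isometry $\Delta\to\Omega$.

The map $F_t$ is irrational because $s$ is irrational and $\iota$ is injective. A totally geodesic isometry fixing $0$ commutes with the geodesic symmetries $z\mapsto-z$, so it is odd. Since $s$ is even and nonzero, $F_t$ is not totally geodesic.

Finally, suppose $F_r=\Psi\circ F_t\circ\sigma$ with $\Psi\in\operatorname{Aut}\Omega$ and $\sigma\in\operatorname{Aut}\Delta$. By (F1), $\sqrt{1-r^2w^2}$ is a rational function of $w$ and $\sqrt{1-t^2\sigma(w)^2}$. Comparing branch points on the Riemann sphere gives $\sigma(\{\pm1/r\})=\{\pm1/t\}$. Reflecting in the unit circle gives $\sigma(\{\pm r\})=\{\pm t\}$. Since $\sigma$ preserves hyperbolic distance, $r=t$. ∎

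## References

[Ca] E. Calabi, *Isometric imbedding of complex manifolds*, Ann. of Math. 58 (1953), 1–23.

[Ch] C. Chu, *Which de Branges–Rovnyak spaces have complete Nevanlinna–Pick property?*, J. Funct. Anal. 279 (2020); arXiv:1910.04830.

[CM] S. T. Chan and N. Mok, *Holomorphic isometries of $\mathbb B^m$ into bounded symmetric domains arising from linear sections of minimal embeddings of their compact duals*, Math. Z. 286 (2017).

[CXY] S. T. Chan, M. Xiao and Y. Yuan, *Holomorphic isometries between products of complex unit balls*, Internat. J. Math. 28 (2017); arXiv:1706.07782.

[CY] S. T. Chan and Y. Yuan, *Holomorphic isometries from the Poincaré disk into bounded symmetric domains of rank at least two*, Ann. Inst. Fourier 69 (2019); arXiv:1701.05623.

[L] O. Loos, *Bounded symmetric domains and Jordan pairs*, Mathematical Lectures, University of California, Irvine, 1977.

[M] N. Mok, *Extension of germs of holomorphic isometries up to normalizing constants with respect to the Bergman metric*, J. Eur. Math. Soc. 14 (2012), 1617–1656.

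[N] S.-C. Ng, *On holomorphic isometric embeddings of the unit disk into polydisks*, Proc. Amer. Math. Soc. 138 (2010), 2907–2922.

[S] I. Schur, *Über Potenzreihen, die im Innern des Einheitskreises beschränkt sind*, J. Reine Angew. Math. 147 (1917), 205–232.

[UWZ] H. Upmeier, K. Wang and G. Zhang, *Holomorphic isometries from the unit ball into symmetric domains*, arXiv:1603.03639.

[XY1] M. Xiao and Y. Yuan, *Holomorphic maps from the complex unit ball to Type IV classical domains*, arXiv:1606.04806.

[XY2] M. Xiao and Y. Yuan, *Complexity of holomorphic maps from the complex unit ball to classical domains*, arXiv:1609.07523.
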